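\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}{\bar{\rho}}
\newcommand{\Li}{{L^\infty}}

\begin{document}

\title[Diffusion waves for a model of vasculogenesis]{A short proof of convergence to nonlinear diffusion waves for a hyperbolic-parabolic model of vasculogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Peng and Wang showed that weak nonlinear diffusion waves of a one-dimensional hyperbolic-parabolic model of vasculogenesis are asymptotically stable, with algebraic rates in $W^{1,\infty}$. We give a short proof of this theorem. One energy functional, built from the solution and its first two time derivatives, gives global existence and shows that the solution obeys the diffusive scaling. Stability then becomes a question about a scalar linear parabolic equation with a known source, and the rates follow from one heat kernel estimate. Only three derivatives of the pressure are used.
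\end{abstract}

\maketitle

\section{Introduction}

Endothelial cells seeded on a gel assemble into a vascular network. A model of this process was introduced in \cite{Gamba,ABP}. In one space dimension it reads
\begin{equation}\label{sys}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\big(\frac{m^2}{\rho}+p(\rho)\big)_x=\mu\rho\phi_x-\alpha m,\\
\phi_t=D\phi_{xx}+a\rho-b\phi,
\end{cases}
\qquad x\in\R,\ t>0.
\end{equation}
The cells have density $\rho$, momentum $m$ and pressure $p(\rho)$, and they are attracted by a chemical of concentration $\phi$. The constants $\mu,\alpha,D,a,b$ are positive.

Global solutions near constant states were constructed in \cite{DS,CHS}, linear diffusion waves in $\R^3$ were studied in \cite{LPW3}, and steady transition layers on the half-line in \cite{HPWZ}. For the damped Euler equations with different end states, convergence to a nonlinear diffusion wave goes back to Hsiao and Liu \cite{HL}, with sharper rates in \cite{N,NWY}. The corresponding theorem for \eqref{sys} is due to Liu, Peng and Wang \cite{LPW}; see \cite{DZZ} for later work on the Cauchy problem and \cite{Z} for the half-line. Our purpose is to give a simpler proof of the theorem of \cite{LPW}.

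We prescribe
\begin{equation}\label{data}
(\rho,m,\phi)|_{t=0}=(\rho_0,m_0,\phi_0)\to\big(\rho_\pm,0,\tfrac ab\rho_\pm\big)\quad\text{as }x\to\pm\infty,
\end{equation}
where $\rho_+\ne\rho_-$ lie in a fixed interval $[\rho_*,\rho^*]\subset(0,\infty)$. Setting $q(\rho)=p(\rho)-\frac{a\mu}{2b}\rho^2$, we assume
\begin{equation}\label{press}
p\in C^3(0,\infty),\qquad q'(\rho)=p'(\rho)-\tfrac{a\mu}{b}\rho>0\quad\text{for }\rho>0.
\end{equation}
Replacing the last two equations of \eqref{sys} by Darcy's law and chemical equilibrium leads to
\begin{equation}\label{wave}
\br_t+\bar m_x=0,\qquad \alpha\bar m=-q(\br)_x,\qquad \bar\phi=\tfrac ab\br .
\end{equation}
This system has a unique solution of the form $\br=\varphi(x/\sqrt{1+t})$ with $\varphi(\pm\infty)=\rho_\pm$ \cite{DP}, called the nonlinear diffusion wave. Choose $x_0$ so that $\rho_0-\br(\cdot+x_0,0)$ has integral zero. From now on the wave is evaluated at $(x+x_0,t)$. The initial perturbation is
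\[
V_0(x)=\int_{-\infty}^x(\rho_0-\br|_{t=0})\,dy,\qquad M_0=m_0-\bar m|_{t=0},\qquad \Phi_0=\phi_0-\bar\phi|_{t=0}.
\]

\begin{theorem}\label{main}
Assume \eqref{press}. There are constants $\epsilon_0,C>0$ such that if
\[
\epsilon:=\|V_0\|_{H^3}+\|M_0\|_{H^2}+\|\Phi_0\|_{H^3}+|\rho_+-\rho_-|\le\epsilon_0,
\]
then \eqref{sys}--\eqref{data} has a unique global classical solution with $(\rho-\br,m-\bar m,\phi-\bar\phi)\in C([0,\infty);H^2\times H^2\times H^3)$. For $k=0,1$ and $t\ge0$, it satisfies
\begin{align*}
\|\partial_x^k(\rho-\br)(t)\|_\Li+\|\partial_x^k(\phi-\bar\phi)(t)\|_\Li&\le C\epsilon(1+t)^{-3/4-k/2},\\
\|\partial_x^k(m-\bar m)(t)\|_\Li&\le C\epsilon(1+t)^{-5/4-k/2}.
\end{align*}
\end{theorem}

This contains \cite[Theorem 1.1]{LPW}, where $\|V_0\|_{H^3}^2+\|M_0\|_{H^2}^2+\|\Phi_0\|_{H^4}^2+|\rho_+-\rho_-|\le\epsilon^2$ is assumed. The proof in \cite{LPW} works with the coupled system for the perturbation. After unweighted estimates of three orders, it requires time-weighted estimates for that system and for its $\partial_x$, $\partial_x^2$, $\partial_t$ and $\partial_x\partial_t$ derivatives. The residual of the wave is differentiated along the way, and bounds on six derivatives of $\varphi$ are invoked, although \eqref{press} provides only three. (In \cite{Z} the pressure is taken to be $C^5$.) That route also gives $L^2$ rates for the perturbation, which we do not need or claim.

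We instead estimate the solution first, and compare it with the wave afterwards. Time derivatives of the solution satisfy equations in which the wave does not appear, so there is no residual to differentiate. Once they are controlled, the comparison is a scalar linear problem.

The individual tools are known. The antiderivative $V_0$ comes from \cite{HL}, the pairing of two multipliers with time weights is as in \cite{N}, and the use of \eqref{press} to make the energy positive is as in \cite{LPW}. Relative energies were applied to diffusive limits of damped Euler flows in \cite{LT,ES}. Recovering space derivatives from time derivatives is customary in boundary value problems \cite{PZ}. The faster decay of $b\phi-a\rho$ was observed near constant states in \cite{CHS}. Freezing the coefficient in the heat kernel is Levi's device, which was brought to diffusion waves in \cite{NWY}.

Section \ref{s2} normalizes the system and states the estimate for the solution. Section \ref{s3} proves this estimate together with global existence, and Section \ref{s4} derives the convergence rates.

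\section{Reformulation of the problem}\label{s2}

\noindent\emph{Notations.} We write $\|\cdot\|$ and $\|\cdot\|_k$ for the norms of $L^2(\R)$ and $H^k(\R)$, and $\int$ for $\int_\R dx$. The constants $C,\lambda>0$ depend only on $\rho_*,\rho^*$, $p$ and the coefficients of \eqref{sys}. We put $\delta=|\rho_+-\rho_-|$, $\theta=1+t$ and
\[
[f]_k=\theta^{k/2-1/4}\|f(t)\|.
\]
Thus $[f]_k$ is constant for a self-similar function $f=\theta^{-k/2}F(x/\sqrt\theta)$. A norm of a list of functions means the sum of their norms. We constantly use
\begin{equation}\label{prod}
[fg]_{k+l}\le\theta^{k/2}\|f\|_\Li[g]_l,\qquad [f]_k\le[f]_{k+1}.
\end{equation}
After a translation, $x_0=0$.

\subsection{Nonlinear diffusion waves}

\begin{lemma}\label{lwave}
The density $\br$ lies between $\rho_-$ and $\rho_+$, and for $1\le k+l\le3$,
\[
[\partial_x^k\partial_t^l\br]_{k+2l}+\theta^{k/2+l}\|\partial_x^k\partial_t^l\br\|_\Li\le C\delta .
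\]
\end{lemma}

\begin{proof}
By \eqref{wave}, $y=(q(\varphi))'$ solves $y'=-\alpha\xi y/(2q'(\varphi))$. So $y$ has one sign, $\varphi$ is monotone, and $e^{-C\xi^2}\le y(\xi)/y(0)\le e^{-\lambda\xi^2}$. Since $\int_\R y\,d\xi=q(\rho_+)-q(\rho_-)$, we get $|y(0)|\le C\delta$. Differentiating $\varphi'=y/q'(\varphi)$ twice shows that $\varphi',\varphi'',\varphi'''$ are $O(\delta e^{-\lambda\xi^2/2})$. The claim follows by scaling.
\end{proof}

\subsection{Reformulation of the problem}
Let $\ell=\sqrt{D/b}$ and $\sigma=D/(a\mu)$. Measuring $x,\rho,m,\phi,p$ in the units $\ell,\sigma,\sigma\ell,a\sigma/b,\sigma\ell^2$, we may assume that $\mu=1$ and $a=b=D=:1/\tau$. Then $\bar\phi=\br$. With
\[
u=m/\rho,\qquad \psi=\phi-\rho,\qquad W=(m^2/\rho)_x=2um_x-u^2\rho_x,
\]
system \eqref{sys} becomes
\begin{subequations}\label{S}
\begin{align}
&\rho_t+m_x=0,\label{S1}\\
&m_t+\alpha m+W+q(\rho)_x=\rho\psi_x,\label{S2}\\
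&\tau\phi_t=\phi_{xx}-\psi.\label{S3}
\end{align}
\end{subequations}
We measure a solution on $[1,T]$ by
\begin{equation}\label{defN}
\begin{split}
N(T)=\epsilon+\sup_{1\le t\le T}\big\{&[\rho-\br]_0+[m,\rho_x]_1+[\rho_t,\rho_{xx},\psi]_2\\
&+[m_t,\rho_{xt},\psi_x,\psi_{xx}]_3+[\rho_{tt},m_{tt},\psi_t,\psi_{xt}]_4\big\}.
\end{split}
\end{equation}
By \eqref{S1}, $N$ also controls $[m_x]_2$, $[m_{xx}]_3$ and $[m_{xt}]_4$. The indices follow the diffusive scaling: $\rho,m,\psi$ count $0,1,2$, each $\partial_x$ adds $1$, and each $\partial_t$ adds $2$. The exceptions are $m_{tt},\psi_{xx},\psi_{xt}$, whose indices are smaller by one.

\begin{proposition}\label{global}
If $\epsilon$ is small, the solution is global, and for all $T\ge2$,
\begin{equation}\label{glob}
N(T)\le C\epsilon,\qquad \int_{T/2}^T\|m_{tt}\|^2dt\le C\epsilon^2T^{-7/2}.
\end{equation}
\end{proposition}

The next lemma supplies the bounds needed for the nonlinear terms.

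\begin{lemma}\label{calc}
Suppose that $N=N(T)$ is small, and let $g=g(\rho,m)$ be a fixed $C^2$ function of $\rho$ and $m$. On $[1,T]$ we have $\rho_*/2\le\rho\le2\rho^*$ and
\begin{gather}
\theta^{1/2}\|m,\rho_x\|_\Li+\theta\|\rho_t,\psi\|_\Li+\theta^{5/4}\|\psi_x\|_\Li+\theta^{3/2}\|m_t\|_\Li\le CN,\label{sup}\\
\theta^{1/2}\|g_x\|_\Li+\theta\|g_t\|_\Li+[g_x]_1+[g_t,g_{xx}]_2+[g_{xt}]_3+[g_{tt}]_4\le CN,\label{g}\\
\theta^{3/2}\|W\|_\Li+[W]_3+[W_x]_4+[W_t]_5\le CN^2.\label{W}
\end{gather}
\end{lemma}

\begin{proof}
The inequality $\|f\|_\Li^2\le\|f\|\|f_x\|$ gives \eqref{sup} and, with Lemma \ref{lwave}, $|\rho-\br|\le CN$. The chain rule and \eqref{prod} then give \eqref{g}. Finally, $\theta^{1/2}|u|+\theta|u_x|+\theta^{3/2}|u_t|\le CN$ by \eqref{sup}, and \eqref{W} follows by applying \eqref{prod} to $2um_x-u^2\rho_x$ and its first derivatives.
\end{proof}

\section{Global existence. Proof of Proposition \ref{global}}\label{s3}

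Let $U=(\rho-\br,m,\phi-\br)$ and $X=H^2\times H^2\times H^3$. By Lemma \ref{lwave}, $\|U(0)\|_X\le C\epsilon$.

\begin{proposition}[Local existence]\label{local}
If $\epsilon$ is small, there is a unique maximal solution $U\in C([0,T_*);X)\cap C^1([0,T_*);H^1)$. If $T_*<\infty$, then $\|U\|_X+\|1/\rho\|_\Li$ is unbounded on $[0,T_*)$. We have $T_*>2$, and $\|U\|_X+\|U_t\|_1\le C\epsilon$ on $[0,2]$. Moreover,
\begin{equation}\label{smooth}
\phi_{tt}\in C((0,T_*);H^1),\qquad \phi_{ttt}\in L^2_{\rm loc}((0,T_*);L^2),\qquad \|\phi_{tt}(1)\|_1\le C\epsilon.
\end{equation}
\end{proposition}

\begin{proof}
Except for \eqref{smooth}, this is the standard iteration for symmetrizable hyperbolic systems (\cite{K}, \cite[Chapter 2]{M}), which we only recall. Subtract from $\rho$ and $\phi$ a fixed smooth step of height $\delta$ joining $\rho_\pm$. Then solve alternately the heat equation for $\phi$ and the linear system for $(\rho,m)$, with coefficients and sources taken from the previous iterate. The latter system is symmetrizable because $p'>0$. The heat equation turns a source in $C_tH^2$ into a solution in $C_tH^3$, so the term $\rho\phi_x$ loses no derivative. The iterates are bounded in $X$ and contract in $L^2\times L^2\times H^1$, and only two derivatives of $p'$ occur. The same estimates and Gronwall's inequality give the bound on $[0,2]$.

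For \eqref{smooth}, let $L=(1-\partial_x^2)/\tau$. Since $\rho_{tt}=-m_{xt}\in C([0,T_*);L^2)$, we have
\[
\phi_{tt}(t)=e^{-tL}\phi_{tt}(0)+\frac1\tau\int_0^te^{-(t-s)L}\rho_{tt}(s)\,ds,\qquad \|\phi_{tt}(0)\|_{H^{-1}}\le C\epsilon .
\]
Now use the smoothing of $e^{-tL}$, in particular $\|e^{-tL}\|_{L^2\to H^1}\le Ct^{-1/2}$, and the $L^2$ regularity of the heat equation.
\end{proof}

This solution is classical. By \eqref{S} and \eqref{smooth}, $N$ is continuous on $[1,T_*)$ and $N(1)\le C\epsilon$.

\begin{proposition}[\emph{A priori} estimate]\label{apriori}
There is $N_0>0$ such that if $1\le T<T_*$ and $N(T)\le N_0$, then
\[
N(T)\le C\epsilon,\qquad \int_1^T\theta^4\|m_{tt}\|^2dt\le C\epsilon^2T^{1/2}.
\]
\end{proposition}

\begin{proof}
Write $N=N(T)$ and $\eta^2=\epsilon N+N^3$, so that $\epsilon\le\eta$ and $N^2\le\eta$. We will show that $N\le C\eta$. The dissipation of the $j$th time derivative is
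\[
d_j=\int\Big(\frac\alpha\rho(\partial_t^jm)^2+\tau(\partial_t^j\phi_t)^2\Big),\qquad j=0,1,2 .
\]

\noindent\textbf{Step 1.} \emph{The physical energy.} Let $Q''(\rho)=q'(\rho)/\rho>0$. Multiplying the equations \eqref{S} by $Q'(\rho)-u^2/2$, $u$ and $\phi_t$, respectively, we find
\[
\Big(\frac{m^2}{2\rho}+Q(\rho)+\frac{\psi^2+\phi_x^2}{2}\Big)_t+\Big(\frac{mu^2}{2}+mQ'(\rho)-m\psi-\phi_x\phi_t\Big)_x+\frac{\alpha m^2}\rho+\tau\phi_t^2=0 .
\]
Hence
\[
E_0=\int\Big(\frac{m^2}{2\rho}+Q(\rho)-Q(\br)-Q'(\br)(\rho-\br)+\frac{\psi^2+\phi_x^2}{2}\Big)\ge\lambda\|\rho-\br\|^2
\]
satisfies, by Lemma \ref{lwave} and \eqref{defN},
\begin{equation}\label{E0}
E_0'+d_0=-\int Q''(\br)\big(\br_t(\rho-\br)+\br_xm\big)\le C\delta N\theta^{-1/2}.
\end{equation}

\noindent\textbf{Step 2.} \emph{Time derivatives.} For $j=1,2$ put $(r,n,z,\chi)=\partial_t^j(\rho,m,\psi,\phi)$, so that $\chi=r+z$. Let $A=(q'(\rho)-u^2)/\rho\ge\lambda$. Applying $\partial_t^j$ to \eqref{S} gives
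\begin{equation}\label{lin}
r_t+n_x=0,\qquad \frac{n_t+\alpha n+2un_x}{\rho}+Ar_x-z_x=f,\qquad \tau\chi_t-\chi_{xx}+z=0 .
\end{equation}
By Leibniz' rule, $\rho f$ is a linear combination of terms $g_tw$ if $j=1$, and of terms $g_{tt}w$ and $g_tw_t$ if $j=2$. Here $g\in\{\rho,u,\rho A\}$ and $w\in\{\psi_x,m_x,\rho_x\}$. Each such $w$ obeys $\theta^{1/2}\|w\|_\Li+[w]_1+[w_t]_3\le CN$. Therefore \eqref{g} gives
\begin{equation}\label{f}
[f]_{2j+1}\le CN^2,\qquad\text{while}\qquad [r,n]_{2j}+[\nu]_{2j-1}\le CN\quad\text{for }\nu:=\partial_t^{j-1}m .
\end{equation}
Note that $\nu_t=n$ and $\nu_x=-r$. Define
\[
E_j=\frac12\int\Big(\frac{n^2}\rho+Ar^2+z^2+\chi_x^2\Big),\qquad I_j=\int\frac1\rho\Big(n\nu+\frac\alpha2\nu^2\Big).
\]
For $j=2$, the two identities below are justified by mollifying in $x$ and using \eqref{smooth} and Friedrichs' commutator lemma; the coefficients in \eqref{lin} are Lipschitz.

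First test the last two equations of \eqref{lin} with $n$ and $\chi_t$. The coupling terms $-\int z_xn=-\int zr_t$ and $\int z\chi_t=\int zr_t+\int zz_t$ add up to $\int zz_t$, so
\[
E_j'+d_j=\int\Big\{(f+A_xr)n+\frac12A_tr^2+\Big(\frac12\Big(\frac1\rho\Big)_t+\Big(\frac u\rho\Big)_x\Big)n^2\Big\}.
\]
By \eqref{g} and \eqref{f}, the right side is at most $CN^2\theta^{-j-1/4}\|n\|+CN^3\theta^{-2j-1/2}+CN\|n\|^2$. Thus
\begin{equation}\label{Ej}
E_j'+\tfrac12d_j\le CN^3\theta^{-2j-1/2}.
\end{equation}
Next test the same equations with $\nu$ and $\chi$. Now $-\int z_x\nu+\int z\chi=\int z^2$, so
\begin{align*}
I_j'+2E_j={}&\int\Big(\frac{2n^2}\rho-\tau\chi\chi_t\Big)\\
&+\int\Big\{\Big(f+A_xr+\Big(\frac{2u}\rho\Big)_xn\Big)\nu+\Big(\frac1\rho\Big)_t\Big(n\nu+\frac\alpha2\nu^2\Big)-\frac{2u}\rho nr\Big\}.
\end{align*}
The first integral is at most $E_j+Cd_j$, because $\|\chi\|^2\le CE_j$. In each term of the second, the indices given by \eqref{sup}, \eqref{g} and \eqref{f} add up to at least $4j$. Thus
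\begin{equation}\label{Ij}
I_j'+E_j\le Cd_j+CN^3\theta^{1/2-2j}.
\end{equation}

We combine these estimates with the weight $\omega=\kappa^{-1}+\kappa t$, where $0<\kappa<1$. Put
\[
\mathcal E=E_0+\sum_{j=1}^2\big(\omega^{2j-1}I_j+\omega^{2j}E_j\big),\qquad
\mathcal D=d_0+\sum_{j=1}^2\big(\omega^{2j-1}E_j+\omega^{2j}d_j\big).
\]
We have $\omega'=\kappa$, $\omega^{-1}\le\kappa$ and
\[
\lambda\|\nu\|^2-CE_j\le I_j\le C(d_{j-1}+d_j).
\]
So \eqref{E0}, \eqref{Ej} and \eqref{Ij} yield $\mathcal E'+\frac12\mathcal D\le C\kappa\mathcal D+C_\kappa\eta^2\theta^{-1/2}$. Fix $\kappa$ so small that $C\kappa\le\frac14$ and
\[
\mathcal E\ge E_0+\lambda\sum_{j=1}^2\big(\omega^{2j-1}\|\partial_t^{j-1}m\|^2+\omega^{2j}E_j\big).
\]
Then $\omega$ is comparable to $\theta$, and $\mathcal E(1)\le C\epsilon^2$ by Proposition \ref{local}. Integrating, we obtain $\mathcal E(t)+\int_1^t\mathcal D\,ds\le C\eta^2\theta^{1/2}$. In particular,
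\begin{gather}
[\rho-\br]_0+[m]_1+[\rho_t,\phi_t]_2+[m_t]_3+[\rho_{tt},m_{tt},\phi_{tt}]_4\le C\eta,\label{time}\\
\int_1^T\theta^4\|m_{tt}\|^2dt\le C\eta^2T^{1/2}.\label{diss}
\end{gather}

\noindent\textbf{Step 3.} \emph{Space derivatives.} With $\gamma=1/q'(\rho)$, equation \eqref{S2} reads
\begin{equation}\label{rx}
\rho_x=\gamma(\rho\psi_x-\alpha m-m_t-W).
\end{equation}
Substituting $\phi_x=\rho_x+\psi_x$ in \eqref{S3} gives an elliptic equation for $\psi$:
\begin{equation}\label{ell}
\psi-\big((1+\rho\gamma)\psi_x\big)_x=-\tau\phi_t+\alpha\gamma\rho_t-\alpha\gamma_xm-(\gamma m_t+\gamma W)_x .
\end{equation}
Let $(\partial,k)$ be one of $(\mathrm{id},0)$, $(\partial_t,2)$, $(\partial_x,1)$. Apply $\partial$ to \eqref{ell} and test with $\partial\psi$, integrating the terms in divergence form by parts. By Lemma \ref{calc} and \eqref{prod}, every term that contains $W$ or a derivative of $\gamma$ or $\rho\gamma$ has $[\,\cdot\,]_{k+2}\le CN^2$. Hence
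\[
[\partial\psi,\partial\psi_x]_{k+2}\le C[\partial\phi_t,\partial\rho_t,\partial m_t]_{k+2}+CN^2 .
\]
Applying $\partial$ to \eqref{rx} gives in the same way
\[
[\partial\rho_x]_{k+1}\le C[\partial\psi_x,\partial m,\partial m_t]_{k+1}+CN^2 .
\]
For $\partial=\mathrm{id}$ and $\partial=\partial_t$, these inequalities and \eqref{time} give
\[
[\psi]_2+[\rho_x]_1+[\psi_t,\psi_{xt}]_4+[\rho_{xt}]_3\le C\eta .
\]
Since $\phi_{xt}=\rho_{xt}+\psi_{xt}$ and $m_x=-\rho_t$, the choice $\partial=\partial_x$ then gives $[\psi_x,\psi_{xx}]_3+[\rho_{xx}]_2\le C\eta$.

We have now bounded every entry of \eqref{defN}, so $N^2\le C(\epsilon N+N^3)$. For small $N_0$ this means $N\le C\epsilon$. Then $\eta\le C\epsilon$, and \eqref{diss} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
For small $\epsilon$, continuity of $N$ and Proposition \ref{apriori} give $N\le C\epsilon$ on $[1,T_*)$. Thus $\rho\ge\rho_*/2$. Since $\phi=\rho+\psi$ and $\phi_{xxx}=\tau\phi_{xt}+\psi_x$, the norm $\|U\|_X$ is bounded on bounded time intervals. Hence $T_*=\infty$, and \eqref{glob} follows from Proposition \ref{apriori}.
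\end{proof}

\section{The time-decay rate of solutions}\label{s4}

We now compare the solution with the wave. Let $V=V_0-\int_0^t(m-\bar m)\,ds$, so that
\[
V_x=\rho-\br,\qquad V_t=-(m-\bar m).
\]
Subtracting $\alpha\bar m+q(\br)_x=0$ from \eqref{S2}, we obtain
\begin{equation}\label{V}
V_t=(cV_x)_x+R,\qquad c=\frac1\alpha\int_0^1q'\big(s\rho+(1-s)\br\big)ds,\qquad R=\frac{m_t+W-\rho\psi_x}\alpha .
\end{equation}
We treat \eqref{V} as a linear equation, since $c$ and $R$ are already under control. Indeed, $\lambda\le c\le C$, and Proposition \ref{global} with Lemmas \ref{lwave} and \ref{calc} gives
\begin{equation}\label{cR}
\theta^{1/2}\|c_x\|_\Li+\theta\|c_t\|_\Li+[c_t]_2+[c_{xt}]_3\le C\epsilon,\qquad \|R\|+\|R\|_\Li\le C\epsilon\theta^{-5/4}.
\end{equation}
For $t\le 2$, both \eqref{cR} and the rates in Theorem \ref{main} follow from Proposition \ref{local}. Testing \eqref{V} with $V$ gives $\frac12\frac{d}{dt}\|V\|^2\le\|R\|\|V\|$. As $\theta^{-5/4}$ is integrable,
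\begin{equation}\label{VL2}
\|V(t)\|\le C\epsilon\qquad\text{for }t\ge0 .
\end{equation}
All the rates will come from \eqref{VL2} and the following gradient estimate.

\begin{lemma}\label{heat}
Let $T\ge2$ and $J=[T/2,T]$. Suppose that $v\in C(J;H^2)$, $F\in C(J;H^1)$ and $G\in C(J;L^2)$ satisfy
\[
v_t=(cv_x)_x+F_x+G,\qquad v(T/2)=\partial_xv_1+v_2 .
\]
Then
\begin{align*}
\|v_x(T)\|_\Li\le C\Big\{&\epsilon\sup_J\|v_x\|_\Li+T^{-1}\|v_1\|_\Li+T^{-3/4}\|v_2\|\\
&+\sup_J\|F\|_1+\int_J(T-t)^{-3/4}\|G\|\,dt\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
Fix $y\in\R$, put $c_0=c(y,T)$, and let $\Gamma(s)$ be the heat kernel of $\partial_s-c_0\partial_x^2$. Duhamel's formula shows that $v_x(y,T)$ is the value at $y$ of
\[
\Gamma_{xx}(\tfrac T2)*v_1+\Gamma_x(\tfrac T2)*v_2+\int_0^{T/2}\Big\{\Gamma_{xx}(s)*\big((c-c_0)v_x\big)+\Gamma_x(s)*(F_x+G)\Big\}ds,
\]
where $c,v,F,G$ are taken at time $T-s$. We have
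\[
\|\Gamma_{xx}(s)\|_{L^1}\le Cs^{-1},\qquad \|\Gamma_x(s)\|\le Cs^{-3/4},\qquad \|\Gamma_{xx}(s)\|\le Cs^{-5/4}.
\]
These bounds account for $v_1$, $v_2$ and $G$. They also give $|\Gamma_x(s)*F_x|\le C\min\{s^{-3/4},s^{-5/4}\}\|F\|_1$, and this minimum is integrable on $(0,\infty)$. Finally, \eqref{cR} gives
\[
|c(x,T-s)-c_0|\le C\epsilon\big(|x-y|T^{-1/2}+sT^{-1}\big).
\]
The remaining term is therefore at most
\[
C\epsilon\sup_J\|v_x\|_\Li\int_0^{T/2}\big((sT)^{-1/2}+T^{-1}\big)ds\le C\epsilon\sup_J\|v_x\|_\Li.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness are given by Propositions \ref{local} and \ref{global}. We prove the rates in three steps.

\smallskip
\noindent\textbf{Step 1.} Apply Lemma \ref{heat} to $v=V$, with $v_1=F=0$ and $G=R$. By \eqref{cR} and \eqref{VL2}, the finite quantity $Z(T)=\sup_{t\le T}\theta^{3/4}\|V_x\|_\Li$ satisfies $Z\le C\epsilon Z+C\epsilon$. For small $\epsilon$, therefore,
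\begin{equation}\label{Vx}
\|V_x\|_\Li\le C\epsilon\theta^{-3/4}.
\end{equation}

\noindent\textbf{Step 2.} Let $Y=Y(T)=\epsilon+\sup_{t\le T}\theta^{7/4}\|V_{xt}\|_\Li$. By \eqref{V}, the mean of $V_t$ over any interval of length $\theta^{1/2}$ is bounded by $C\theta^{-1/2}\|V_x\|_\Li+\|R\|_\Li\le C\epsilon\theta^{-5/4}$. On the same interval, $V_t$ differs from its mean by at most $\theta^{1/2}\|V_{xt}\|_\Li$. Since also $cV_{xx}=V_t-c_xV_x-R$, we get
\begin{equation}\label{mid}
\|V_t\|_\Li+\|V_{xx}\|_\Li\le CY\theta^{-5/4}\qquad\text{for }t\le T.
\end{equation}

\noindent\textbf{Step 3.} Differentiating \eqref{V} in time, we see that $v=V_t$ solves the equation of Lemma \ref{heat} with
\[
F=-\frac{\rho\psi_t}\alpha,\qquad G=\frac{m_{tt}}\alpha+G_1,\qquad
G_1=c_{xt}V_x+c_tV_{xx}+\frac{W_t+\rho_x\psi_t-\rho_t\psi_x}\alpha .
\]
By \eqref{V} we may take $v_1=cV_x$ and $v_2=R$ at time $T/2$. Then \eqref{glob}, \eqref{cR} and \eqref{Vx} give
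\[
T^{-1}\|v_1\|_\Li+T^{-3/4}\|v_2\|+\sup_J\|F\|_1\le C\epsilon T^{-7/4}.
\]
By Lemma \ref{calc}, \eqref{cR}, \eqref{Vx} and \eqref{mid}, we have $\|G_1\|\le C\epsilon Y\theta^{-2}$, so $G_1$ contributes at most $C\epsilon YT^{-7/4}$. For $m_{tt}$, split the integral at $T-t=1$ and use both parts of \eqref{glob}:
\[
\int_J(T-t)^{-3/4}\|m_{tt}\|\,dt\le4\sup_J\|m_{tt}\|+\Big(2\int_J\|m_{tt}\|^2dt\Big)^{1/2}\le C\epsilon T^{-7/4}.
\]
Lemma \ref{heat} now gives $Y\le C\epsilon Y+C\epsilon$, and hence $Y\le C\epsilon$.

\smallskip
This bound, \eqref{Vx} and \eqref{mid} are the stated rates for $\rho-\br=V_x$ and $m-\bar m=-V_t$. The rates for $\phi-\bar\phi=V_x+\psi$ follow, because $\|\psi\|_\Li\le C\epsilon\theta^{-1}$ and $\|\psi_x\|_\Li\le C\epsilon\theta^{-5/4}$ by \eqref{sup}.
\end{proof}

\end{document}
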